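\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\numberwithin{equation}{section}

\newcommand\ext{\textstyle\bigwedge\nolimits}
\newcommand\mfg{\mathfrak{g}}
\newcommand\mfp{\mathfrak{p}}
\newcommand\tangent{\mathrm{T}}
\newcommand\roots{\mathrm{R}}
\newcommand\weyl{\mathrm{W}}
\newcommand\cosets{{}^{L}\mathrm{W}}
\newcommand\V{\mathrm{V}}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\HHHH{HH}
\DeclareMathOperator\K{K}
\DeclareMathOperator\ch{ch}

\title{Hochschild cohomology of (co)minuscule and (co)adjoint varieties:
a short proof}
\author{Claude}
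\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Belmans and Smirnov showed that the exterior powers of the tangent bundle
  of a (co)minuscule or (co)adjoint partial flag variety have no higher
  cohomology. We give a half-page proof which is the same in all Dynkin
  types. It rests on the fact that two roots which are not orthogonal meet
  at an angle of at most $60^\circ$ or at least $120^\circ$. We then obtain
  their descriptions of the Hochschild cohomology of cominuscule and adjoint
  varieties by comparing degrees in Weyl's denominator formula, without Lie
  algebra cohomology or spectral sequences.
\end{abstract}

\section{Introduction}
Let $G$ be a simple algebraic group over an algebraically closed field of
characteristic~$0$, and let $X=G/P$ be a partial flag variety of
dimension~$d$. Its Hochschild cohomology is assembled from polyvector fields
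by the Hochschild--Kostant--Rosenberg decomposition
\begin{equation}
  \label{equation:HKR}
  \HHHH^i(X)\cong\bigoplus_{p+q=i}\HH^q(X,\ext^p\tangent_X).
\end{equation}
Belmans and Smirnov \cite{BS} call $X$ \emph{Hochschild global} when only the
terms with $q=0$ survive. They prove that the (co)minuscule and (co)adjoint
varieties have this property, and they determine the surviving terms in the
cominuscule and adjoint cases. The purpose of this paper is to give simpler
proofs of these three theorems.

\paragraph{Vanishing}
The main result is \cite[Theorem~A]{BS}. The varieties it concerns are
introduced in Definition~\ref{definition:special}.

\begin{alphatheorem}[Vanishing]
  \label{theorem:vanishing}
  If $X=G/P$ is minuscule, cominuscule, adjoint or coadjoint (the adjoint
  variety of type $\mathrm{A}_n$ included), then
  \begin{equation}
    \HH^q(X,\ext^p\tangent_X)=0\qquad\text{for all $p\geq0$ and $q\geq1$.}
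  \end{equation}
\end{alphatheorem}

As in \cite{BS}, one has to control the pairs of weights of $\mfg/\mfp$ which
make an obtuse angle. In op.~cit.\ this takes five separate arguments: one
for abelian nilradicals, one for Heisenberg nilradicals (recognised from the
tables of highest roots), a variant for type~$\mathrm{A}_n$, and enumerations
of roots in types $\mathrm{C}_n$ and~$\mathrm{F}_4$. The remaining varieties
are reduced to these by exceptional isomorphisms.

We replace all of this by Lemma~\ref{lemma:angles}. A (co)adjoint variety is
defined by a weight which is itself a root, and every weight of $\mfg/\mfp$
lies within $60^\circ$ of this root. Two such weights are therefore at most
$120^\circ$ apart. They can make an obtuse angle only if equality holds, and
then either one determines the other. The argument does not see the lengths
of the roots or the Picard rank, and it uses no classification.

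\paragraph{An explicit description}
Write $\cosets$ for the minimal length representatives of the cosets
$\weyl_Lw$ in the Weyl group, where $L$ is the Levi factor of $P$. Write
$\V_G^\lambda$ for the irreducible representation of highest weight
$\lambda$, with the convention that
\emph{$\V_G^\lambda=0$ if $\lambda$ is not dominant}. The next two statements
are \cite[Theorems~B and~C]{BS}.

\begin{alphatheorem}[Cominuscule decomposition]
  \label{theorem:cominuscule}
  If $X$ is cominuscule, with weight $\omega_k$ and Fano index
  $\mathrm{i}_X$, then there is an isomorphism of $\mfg$-representations
  \begin{equation}
    \HHHH^i(X)\cong
    \bigoplus_{\substack{w\in\cosets\\ \ell(w)=d-i}}
    \V_G^{w\cdot0+\mathrm{i}_X\omega_k},
  \end{equation}
  and all the weights in this sum are dominant.
\end{alphatheorem}

\begin{alphatheorem}[Adjoint decomposition]
  \label{theorem:adjoint}
  If $X$ is adjoint, then $d=2r+1$ is odd. Let $\Theta$ be the highest root,
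  and set
  \begin{equation}
    \K(i,j)=\bigoplus_{\substack{w\in\cosets\\ \ell(w)=d-i}}
    \V_G^{w\cdot0+(r+1+j)\Theta},
  \end{equation}
  which is zero unless $0\leq i\leq d$. There is an isomorphism of
  $\mfg$-representations
  \begin{equation}
    \label{equation:adjoint}
    \HHHH^i(X)\cong
    \begin{cases}
      \bigoplus_{p\geq0}\bigl(\K(i-2p,p)\oplus\K(i-2p-1,p+1)\bigr)
      & i\leq r,\\[3pt]
      \bigoplus_{p\geq0}\bigl(\K(i+2p,-p)\oplus\K(i+2p+1,-p-1)\bigr)
      & i\geq r+1.
    \end{cases}
  \end{equation}
\end{alphatheorem}

The second line corrects a misprint in the arXiv version of \cite{BS}, see
Remark~\ref{remark:misprint}. The original proofs use Kostant's theorem on
the cohomology of the nilradical \cite{Kostant}. The adjoint case also uses
the Hochschild--Serre spectral sequence, whose differentials are determined
from the Betti numbers of Heisenberg algebras \cite{Santharoubane}. Here both
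theorems are read off from a single identity of characters.

\paragraph{Related works}
The plan of proving Theorem~\ref{theorem:vanishing} by bounding the highest
weights of composition factors is that of \cite[\S3]{BS}, which builds on
Konno \cite{Konno86}; filtering a homogeneous bundle in this way goes back to
Bott \cite{Bott}. The conclusion of Lemma~\ref{lemma:angles} is also found,
case by case, in \cite[\S3]{BS}. It is pointed out there that for maximal $P$
the vanishing can alternatively be extracted from
\cite[Theorem~4.2.3(i)]{Konno89}, by checking a numerical condition on the
list of varieties. The character identity in Lemma~\ref{lemma:denominator} is
classical: it is the Euler characteristic of Kostant's theorem, and a special
case of the formula in \cite{GKRS}. Our contributions are the uniform proof
of Lemma~\ref{lemma:angles}, and the degree count which shows that this
identity suffices for Theorem~\ref{theorem:adjoint}.

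We do not treat the non-vanishing results and the conjecture of \cite{BS}.
Fonarev \cite{Fonarev} has proved that conjecture for isotropic Grassmannians
other than $\operatorname{OGr}(n-1,2n+1)$. For the failure of Bott vanishing
on (co)adjoint varieties, see \cite{Belmans}.

\paragraph{Structure of the paper}
Section~\ref{section:preliminaries} fixes notation and states the standard
results that we use. Theorem~\ref{theorem:vanishing} is proved in
Section~\ref{section:vanishing}, and Theorems~\ref{theorem:cominuscule}
and~\ref{theorem:adjoint} in Section~\ref{section:description}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Setup and notation}
We may take $G$ simply connected. Let $\mfg$ be its Lie algebra,
$\roots\supset\roots^+$ its roots and positive roots, $\alpha_k$ the simple
roots, $\omega_k$ the fundamental weights, and $\weyl$ the Weyl group. Fix a
$\weyl$-invariant scalar product, and write
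$\langle\lambda,\alpha^\vee\rangle=2(\lambda,\alpha)/(\alpha,\alpha)$. As
usual $\rho$ is the half-sum of the positive roots, and
$w\cdot\lambda=w(\lambda+\rho)-\rho$. The Borel subgroup $B$ is the one with
negative roots.

\subsection{Partial flag varieties}
A nonzero dominant weight $\varpi$ defines a parabolic subgroup
$P\supseteq B$, with Lie algebra $\mfp$, whose Levi factor $L$ has as roots
the set $\roots_L$ of roots orthogonal to $\varpi$. The weights of
$\mfg/\mfp$, each of multiplicity one, form the set
\begin{equation}
  \Phi=\roots^+\setminus\roots_L^+=\{\beta\in\roots\mid(\beta,\varpi)>0\}.
\end{equation}

\begin{definition}
  \label{definition:special}
  The variety $X=G/P$ is called
  \begin{enumerate}
    \item \emph{cominuscule} if $\varpi=\omega_k$, and $\alpha_k$ has
      coefficient at most $1$ in every root;
    \item \emph{minuscule} if $\varpi=\omega_k$, and $\alpha_k^\vee$ has
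      coefficient at most $1$ in every coroot;
    \item \emph{adjoint} if $\varpi$ is the highest root $\Theta$;
    \item \emph{coadjoint} if $\varpi$ is the highest short root.
  \end{enumerate}
\end{definition}

\paragraph{Equivariant vector bundles}
The functor $M\mapsto G\times^PM$ from representations of $P$ to equivariant
bundles on $X$ is exact, and it takes $\ext^p(\mfg/\mfp)$ to
$\ext^p\tangent_X$. The irreducible representations of $P$ are the
irreducible representations $\V_L^\lambda$ of $L$, where $\lambda$ is
$L$-dominant and the unipotent radical acts trivially. So the composition
factors of $M$ are the irreducible summands of $M|_L$. Let
$\mathcal{E}^\lambda$ be the bundle attached to $\V_L^\lambda$.

We need only the following part of the Borel--Weil--Bott theorem \cite{Bott}.
It is the Borel--Weil theorem combined with Kodaira vanishing on $G/B$, where
the line bundle of weight $\lambda+2\rho$ is ample.

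\begin{theorem}
  \label{theorem:bw}
  If $\lambda$ is $L$-dominant and $\lambda+\rho$ is dominant, then
  $\HH^0(X,\mathcal{E}^\lambda)\cong\V_G^\lambda$ and
  $\HH^q(X,\mathcal{E}^\lambda)=0$ for $q\geq1$.
\end{theorem}

\subsection{Hochschild cohomology}
\label{subsection:hochschild}
The isomorphism \eqref{equation:HKR} can be chosen to match the Gerstenhaber
bracket with the Schouten bracket \cite{CVdB}, and the Schouten bracket with
a vector field is the Lie derivative. Hence the action of $\mfg$ on
$\HHHH^i(X)$ through $\mfg\to\HH^0(X,\tangent_X)\subseteq\HHHH^1(X)$ is the
derivative of the action of $G$ on the right-hand side of
\eqref{equation:HKR}. Once Theorem~\ref{theorem:vanishing} is known, it thus
remains to find $\HH^0(X,\ext^i\tangent_X)$ as a representation of $G$. For
cominuscule $X$, and for adjoint $X$ outside type~$\mathrm{C}$, one has
$\HH^0(X,\tangent_X)=\mfg$ by \cite{Demazure}, so this gives the full
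$\HHHH^1(X)$-module structure.

\section{Vanishing for (co)minuscule and (co)adjoint varieties}
\label{section:vanishing}

\begin{lemma}
  \label{lemma:angles}
  Let $\alpha,\beta\in\Phi$.
  \begin{enumerate}
    \item If $X$ is (co)minuscule, then $(\alpha,\beta)\geq0$.
    \item If $X$ is (co)adjoint and $(\alpha,\beta)<0$, then
      $\beta=\varpi-\alpha$ and $\langle\beta,\alpha^\vee\rangle=-1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that $(\alpha,\beta)<0$.

  1. Reflection in $\alpha$ produces a root $\beta+m\alpha$ and a coroot
  $\beta^\vee+m'\alpha^\vee$ with $m,m'\geq1$. They contain $\alpha_k$,
  resp.~$\alpha_k^\vee$, with coefficient at least $2$, a contradiction.

  2. If two roots $\gamma,\delta$ meet at an angle $\phi$, then
  $4\cos^2\phi=\langle\gamma,\delta^\vee\rangle\langle\delta,\gamma^\vee\rangle$
  is a product of two integers. So $\cos\phi\neq0$ implies
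  $|\cos\phi|\geq\frac12$. In case of equality both integers are $\pm1$, and
  $\gamma,\delta$ have the same length. The unit vectors $a,b,t$ in the
  directions of the roots $\alpha,\beta,\varpi$ therefore satisfy
  \begin{equation}
    0\leq|a+b-t|^2=3+2(a,b)-2(a,t)-2(b,t)\leq3-1-1-1=0.
  \end{equation}
  Thus equality holds for all three angles. Hence
  $\langle\beta,\alpha^\vee\rangle=-1$, the three roots have the same length,
  and $a+b=t$ becomes $\alpha+\beta=\varpi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:vanishing}]
  Let $\V_L^\lambda$ be a composition factor of $\ext^p(\mfg/\mfp)$, so that
  $\lambda$ is a sum of \emph{distinct} elements of $\Phi$. Let $\alpha$ be a
  simple root. If $\alpha\in\roots_L$, then
  $\langle\lambda,\alpha^\vee\rangle\geq0$. Otherwise $\alpha\in\Phi$, and by
  Lemma~\ref{lemma:angles} at most one summand of $\lambda$ pairs negatively
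  with $\alpha^\vee$, with value $-1$. So $\lambda+\rho$ is dominant, and
  $\mathcal{E}^\lambda$ has no higher cohomology by Theorem~\ref{theorem:bw}.
  Being an iterated extension of such bundles, $\ext^p\tangent_X$ has none
  either.
\end{proof}

The proof also computes the global sections. Taking $\HH^0$ is exact on these
extensions, and representations of $G$ are completely reducible, so
\begin{equation}
  \label{equation:sections}
  \ext^i(\mfg/\mfp)|_L\cong\bigoplus_j\V_L^{\lambda_j}
  \quad\Longrightarrow\quad
  \HHHH^i(X)\cong\HH^0(X,\ext^i\tangent_X)\cong\bigoplus_j\V_G^{\lambda_j}.
\end{equation}
In the (co)minuscule case every $\lambda_j$ is dominant, by
Lemma~\ref{lemma:angles}(1).

\section{Description for cominuscule and adjoint varieties}
\label{section:description}
By \eqref{equation:sections} it is enough to express the character of
$\ext^i(\mfg/\mfp)$ as a sum of irreducible characters of $L$.

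\subsection{The denominator formula}
Let $\kappa=\sum_{\beta\in\Phi}\beta$ be the weight of the anticanonical
bundle. It is a character of $L$, so it is fixed by $\weyl_L$. Recall that
$\cosets$ consists of the $w\in\weyl$ with $(w\rho,\beta)>0$ for all
$\beta\in\roots_L^+$. For such $w$ put
\begin{equation}
  \lambda_w=w\cdot0+\kappa,\qquad
  \Phi_w=\{\beta\in\Phi\mid(w\rho,\beta)>0\}.
\end{equation}
Both $w\cdot0$ and $\lambda_w$ are $L$-dominant. There are $\ell(w)$ positive
roots $\beta$ with $(w\rho,\beta)<0$. They all lie in $\Phi$, and their sum
is $\rho-w\rho$. Hence
\begin{equation}
  \label{equation:lambda-w}
  \#\Phi_w=d-\ell(w),\qquad\lambda_w=\sum_{\beta\in\Phi_w}\beta.
\end{equation}
For $i\in\mathbb{Z}$, let $\chi_i$ be the sum of the characters
$\ch\V_L^{\lambda_w}$ over the $w\in\cosets$ with $\ell(w)=d-i$.

\begin{lemma}
  \label{lemma:denominator}
  For every parabolic subgroup $P$ one has
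  \begin{equation}
    \label{equation:denominator}
    \prod_{\beta\in\Phi}(1-e^\beta)=\sum_i(-1)^i\chi_i.
  \end{equation}
\end{lemma}

\begin{proof}
  Weyl's character formula \cite[\S24.3]{Humphreys} for $L$ gives
  \[
    \ch\V_L^{w\cdot0}\prod_{\beta\in\roots_L^+}(1-e^{-\beta})
    =\sum_{u\in\weyl_L}(-1)^{\ell(u)}e^{uw\cdot0}.
  \]
  We may use $\rho$ in the dot action of $\weyl_L$, because it differs from
  the half-sum of $\roots_L^+$ by the invariant vector $\kappa/2$. Multiply
  by $(-1)^{\ell(w)}$ and sum over $w\in\cosets$. The right-hand side becomes
  $\sum_{v\in\weyl}(-1)^{\ell(v)}e^{v\cdot0}$, which is
  $\prod_{\beta\in\roots^+}(1-e^{-\beta})$ by the denominator formula for
  $G$. Now cancel the factors indexed by $\roots_L^+$, and multiply by
  $(-1)^de^\kappa$.
\end{proof}

A homomorphism $h$ from the root lattice to $\mathbb{Z}$ defines a grading by
$\deg e^\mu=h(\mu)$. If $h$ vanishes on $\roots_L$, then
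$\ch\V_L^{\lambda_w}$ is homogeneous of degree $h(\lambda_w)$. We will split
\eqref{equation:denominator} into its homogeneous parts.

\subsection{Hochschild cohomology of cominuscule varieties}

\begin{proof}[Proof of Theorem~\ref{theorem:cominuscule}]
  Let $h$ be the coefficient of $\alpha_k$. It equals $1$ on $\Phi$, so
  $\chi_i$ has degree $i$ by \eqref{equation:lambda-w}. The degree $i$ part
  of \eqref{equation:denominator} then says that
  $\ch\ext^i(\mfg/\mfp)=\chi_i$. Since $\mathcal{E}^{\omega_k}$ is the ample
  generator of the Picard group, $\kappa=\mathrm{i}_X\omega_k$. We conclude
  by \eqref{equation:sections} and the sentence following it.
\end{proof}

\subsection{Hochschild cohomology of adjoint varieties}

\begin{proof}[Proof of Theorem~\ref{theorem:adjoint}]
  Let $h=\langle-,\Theta^\vee\rangle$. Then $h(\Theta)=2$, and since $\Theta$
  is a long root, the Cauchy--Schwarz inequality gives $h=1$ on
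  $\Phi\setminus\{\Theta\}$. The involution
  $\beta\mapsto-s_\Theta(\beta)=\Theta-\beta$ divides
  $\Phi\setminus\{\Theta\}$ into pairs with sum $\Theta$. If there are $r$
  pairs, then $d=2r+1$ and $\kappa=(r+1)\Theta$.

  If $(w\rho,\Theta)>0$, then $\Phi_w$ contains $\Theta$ and at least one
  root from each pair. If $(w\rho,\Theta)<0$, then it omits $\Theta$ and at
  least one root from each pair. So $\Theta\in\Phi_w$ exactly when
  $\#\Phi_w\geq r+1$. By \eqref{equation:lambda-w}, $\chi_i$ is thus
  homogeneous of degree $i$ for $i\leq r$, and of degree $i+1$ for
  $i\geq r+1$.

  Put $x=e^\Theta$, which has degree $2$. Let $E_i$ be the $i$th elementary
  symmetric function of the $e^\beta$ with
  $\beta\in\Phi\setminus\{\Theta\}$. It has degree $i$, and it vanishes
  unless $0\leq i\leq2r$. Then
  \begin{equation}
    \label{equation:wedge}
    \ch\ext^i(\mfg/\mfp)=E_i+xE_{i-1},
  \end{equation}
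  while \eqref{equation:denominator} reads
  $(1-x)\sum_i(-1)^iE_i=\sum_i(-1)^i\chi_i$. Its parts of degree $i$,
  resp.~$i+1$, are
  \[
    E_i=\chi_i+xE_{i-2}\quad(i\leq r),\qquad
    xE_{i-1}=\chi_i+E_{i+1}\quad(i\geq r+1).
  \]
  Iterating these relations gives
  \[
    E_i=\sum_{p\geq0}x^p\chi_{i-2p}\quad(i\leq r),\qquad
    xE_{i-1}=\sum_{p\geq0}x^{-p}\chi_{i+2p}\quad(i\geq r+1).
  \]
  Substitute in \eqref{equation:wedge}, using the first formula for $i$ and
  $i-1$ when $i\leq r$, and the second for $i$ and $i+1$ when $i\geq r+1$:
  \[
    \ch\ext^i(\mfg/\mfp)=
    \begin{cases}
      \sum_{p\geq0}\bigl(x^p\chi_{i-2p}+x^{p+1}\chi_{i-2p-1}\bigr)
      & i\leq r,\\[3pt]
      \sum_{p\geq0}\bigl(x^{-p}\chi_{i+2p}+x^{-p-1}\chi_{i+2p+1}\bigr)
      & i\geq r+1.
    \end{cases}
  \]
  As $\Theta$ is a character of $L$, we have
  $x^j\ch\V_L^{\lambda_w}=\ch\V_L^{w\cdot0+(r+1+j)\Theta}$. So by
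  \eqref{equation:sections} a term $x^j\chi_m$ contributes $\K(m,j)$, which
  proves \eqref{equation:adjoint}.
\end{proof}

\begin{remark}
  \label{remark:misprint}
  In \cite{BS} the sums are restricted to regular weights rather than
  dominant ones. Each weight $\lambda$ in \eqref{equation:adjoint} has
  $\lambda+\rho$ dominant, by Section~\ref{section:vanishing}. So
  $\lambda+\rho$ is regular exactly when $\lambda$ is dominant, and the two
  conventions agree.

  In the arXiv version of \cite[Theorem~C]{BS}, the second case is stated for
  $i\geq r$, and has $\K(i+2p,-p-2)$ where we have $\K(i+2p,-p)$. For $i=d$
  that would give $\V_G^{(r-1)\Theta}$, whereas the anticanonical sections
  form $\V_G^{(r+1)\Theta}$. The highest weights tabulated there for types
  $\mathrm{A}_3$ and $\mathrm{B}_3$ agree with \eqref{equation:adjoint}.
\end{remark}

\begin{example}
  For the adjoint variety of type $\mathrm{G}_2$ we have $r=2$. In the basis
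  of fundamental weights, $\Phi$ consists of
  \[
    (3,-1),\quad(1,0),\quad\Theta=(0,1),\quad(-1,1),\quad\alpha_2=(-3,2).
  \]
  Only the first of these, $\Theta-\alpha_2$, pairs negatively with
  $\alpha_2^\vee$, in accordance with Lemma~\ref{lemma:angles}. The sets
  $\Phi_w$ are the initial segments of this list, so the $\lambda_w$ are
  $(0,0)$, $(3,-1)$, $(4,-1)$, $(4,0)$, $(3,1)$ and $(0,3)$.
  Theorem~\ref{theorem:adjoint} yields the following.
  \[
    \begin{array}{clr}
      \hline
      i & \text{highest weights in }\HHHH^i(X) & \text{dimension}\\
      \hline
      0 & (0,0) & 1\\
      1 & (0,1) & 14\\
      2 & (3,0),\ (0,1) & 91\\
      3 & (4,0),\ (3,0),\ (0,2) & 336\\
      4 & (3,1),\ (0,2) & 525\\
      5 & (0,3) & 273\\
      \hline
    \end{array}
  \]
  The alternating sum of the dimensions is $-6=(-1)^d\,\#\cosets$, as
  Hirzebruch--Riemann--Roch requires.
\end{example}

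\end{document}
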